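\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\wtil}{\widetilde}

\title[K\"unneth formulas for theories with localization]{K\"unneth formulas for oriented Borel--Moore homologies with localization}
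\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an oriented Borel--Moore homology theory with localization satisfies the K\"unneth formula whenever one factor is a linear scheme. This holds over every field, and equivariantly. No descent hypothesis is needed, because we show that localization implies descent. In characteristic zero, a scheme satisfies the K\"unneth formula in all such theories exactly when it does so in algebraic bordism. Every scheme with mixed Tate motive has this property, but the K\"unneth formula for Chow groups does not imply it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS} showed that the Chow groups of $X\times Y$ are the tensor product of those of $X$ and $Y$ when $X$ is toric or spherical. Totaro \cite{Tot1} extended this to linear varieties. Annala \cite{Ann} considered an arbitrary oriented Borel--Moore homology theory $B_*$ in characteristic zero. He proved that the K\"unneth map
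\begin{equation}\label{Kmap}
B_*(X)\otimes_{B^*}B_*(Y)\to B_*(X\times Y)
\end{equation}
is an isomorphism for toric $X$, provided that $B_*$ satisfies both localization and descent. For linear $X$ he obtained surjectivity.

The obstacle to injectivity is that Totaro's proof continues the localization sequence to the left by higher Chow groups. The torus equivariant versions for $K$-theory \cite{AP} and Chow groups \cite{Gon}, and the K\"unneth spectral sequences of \cite{Jos,DI}, also rely on higher groups. An abstract theory $B_*$ does not come with any. Descent, for its part, was established one theory at a time: for $K$-theory and Chow groups in \cite{Gil,Kim}, and for algebraic bordism $\Omega_*$ in \cite{GK1}.

In this paper we derive descent from localization, and then use descent to build the one higher group that the argument needs. This removes the descent hypothesis and the restriction on the characteristic from Annala's theorem, and extends it to all linear schemes. We then ask for the largest possible class of $X$. The natural guess is that the K\"unneth formula for Chow groups should suffice. This is false, and the correct test is algebraic bordism.

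\subsection{Outline of the article}

We say that $X$ \emph{satisfies the K\"unneth formula in $B_*$} if \eqref{Kmap} is an isomorphism for all $Y$. After collecting background in Section \ref{Background}, we prove the following in Section \ref{DescentSec} (Theorem \ref{Descent}).

\begin{thm*}
An oriented Borel--Moore homology theory that satisfies localization also satisfies descent.
\end{thm*}

The proof blows up $X\times\Pb^1$ along a subscheme of one fibre and splits that fibre into two divisors. It is modelled on the distinguished liftings of Gonz\'alez and Karu \cite{GK1}, which follow \cite{LM}, and on the double point relation of Levine and Pandharipande \cite{LP}. It needs neither a presentation of the theory by cycles nor resolution of singularities.

Section \ref{KunnethSec} contains the main result (Theorem \ref{Kunneth}).

\begin{thm*}
Let $G$ be a linear algebraic group over any field, and let $B_*$ be an oriented Borel--Moore homology theory on $G$-schemes that satisfies localization. Then every $G$-linear scheme satisfies the K\"unneth formula in $B_*$.
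\end{thm*}

Localization cannot be omitted, even for toric varieties (Remark \ref{Needed}). In Section \ref{CriterionSec} we determine how far the class of $X$ can be enlarged (Theorems \ref{Criterion} and \ref{Counterexample}).

\begin{thm*}
In characteristic zero and for trivial $G$, a scheme satisfies the K\"unneth formula in every theory with localization if and only if it does so in $\Omega_*$. This is the case if its motive with compact support is mixed Tate. On the other hand, there is a smooth variety that satisfies the K\"unneth formula in $\ch_*$ but not in $\Omega_*$.
\end{thm*}

This criterion uses resolution of singularities, and we do not prove an analogue in positive characteristic. Section \ref{UCTSec} records the resulting universal coefficient theorem.

\subsection{Conventions and notations}

We fix a field $k$ and a smooth affine algebraic group $G$ over $k$, possibly trivial. A \emph{scheme} is a separated $k$-scheme of finite type with a $G$-action. Morphisms and bundles are equivariant, and subschemes and subsets are invariant, unless we say otherwise. The action on $\A^1=\Pb^1-\infty$ and on $\Pb^1$ is trivial. As $G$ is smooth, $X_\red$ is again a scheme in this sense. A scheme is \emph{projective} if it is closed in $\Pb(V)$ for a representation $V$, and \emph{quasi-projective} if it is open in a projective scheme. We write $B^*=B_{-*}(pt)$ and suppress degree shifts.

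\section{Background}\label{Background}

\subsection{Oriented Borel--Moore homology theories}

We use the definition of \cite[Section 2.1]{Ann}, which is adapted from \cite{LM}. A \emph{theory} $B_*$ assigns to each scheme a graded Abelian group. It has functorial proper pushforwards, l.c.i.\ pullbacks, and a commutative, associative and unital exterior product. The axioms are:
\begin{itemize}
\item[($Ad$)] $B_*$ takes finite disjoint unions to direct sums;
\item[($BM_1$)] pullbacks are functorial;
\item[($BM_2$)] pullbacks commute with pushforwards in transverse (that is, Tor-independent) Cartesian squares;
\item[($BM_3$)] exterior products commute with pushforwards and pullbacks;
\item[($PB$)] the projective bundle formula holds;
\item[($EH$)] pullback to a torsor under a vector bundle is an isomorphism.
\end{itemize}
For a line bundle $L$ with zero section $s$ we put $c_1(L)=s^*s_*$. Note that ($BM_2$) applies to an effective Cartier divisor and any proper morphism under which its preimage is again a Cartier divisor.

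The theory satisfies \emph{localization} if
\[
B_*(Z)\to B_*(X)\to B_*(X-Z)\to0
\]
is exact for every closed subscheme $Z\subset X$. \emph{From now on $B_*$ denotes a theory that satisfies localization.}

An \emph{envelope} is a proper morphism $\wtil X\to X$ that has a section over each reduced stratum of some finite filtration of $X$ by closed subsets. For trivial $G$ this is the usual notion, by Noetherian induction. Envelopes are stable under composition and base change. The theory satisfies \emph{descent} if for every envelope the sequence
\begin{equation}\label{DescSeq}
B_*(\wtil X\times_X\wtil X)\xrightarrow{\pr_{1*}-\pr_{2*}}B_*(\wtil X)\to B_*(X)\to0
\end{equation}
is exact.

\subsection{Deformation to the normal cone}\label{Deformation}

Let $Z\subset X$ be a closed subscheme, let $\wtil X=\Bl_ZX$ have exceptional divisor $E$, and let $W=\Bl_{Z\times\infty}(X\times\Pb^1)$ have exceptional divisor $P$. We recall the following from \cite[Chapter 5]{Ful}.
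\begin{enumerate}
\item[(W1)] The fibre $W_\infty$ is the sum of the effective Cartier divisors $P$ and $\wtil X$. Their intersection is $E$, which is a Cartier divisor in both. Also $W-W_\infty=X\times\A^1$.
\item[(W2)] The fibre of $W^\circ=W-\wtil X$ over $\infty$ is the normal cone $C_ZX$.
\item[(W3)] There is a closed embedding $Z\times\Pb^1\to W^\circ$ over $\Pb^1$, which is the zero section over $\infty$. It is regular if $Z\to X$ is.
\item[(W4)] A proper morphism $f:X_1\to X$ induces a proper morphism $W_1^\circ\to W^\circ$ over $\Pb^1$, where $W_1^\circ$ is formed from $f^{-1}Z\subset X_1$.
\end{enumerate}

The next two lemmas are standard for Chow groups \cite{Ful}. We check that they follow from the axioms.

\begin{lem}\label{Chern}
\begin{enumerate}
\item The pullbacks $B_*(X\times\Pb^1)\to B_*(X)$ to the fibres over $0$ and $\infty$ agree.
\item Chern classes commute with proper pushforwards and l.c.i.\ pullbacks, and $c_1(\Oc)=0$.
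\item If $i:D\to X$ is an effective Cartier divisor, then $i_*i^*=c_1(\Oc(D))$ and $i^*i_*=c_1(\Oc(D)|_D)$.
\end{enumerate}
\end{lem}

\begin{proof}
By ($EH$), all sections of a vector bundle induce the same pullback. Applying this to $X\times(\Pb^1-1)$ gives (1). Applying it to a section of a line bundle with zero scheme $D$, and using ($BM_2$), gives $i_*i^*=c_1(\Oc(D))$. The case $D=\emptyset$ gives $c_1(\Oc)=0$. The rest of (2) follows from ($BM_1$) and ($BM_2$).

Let $I:D\times\Pb^1\to W^\circ$ be the embedding (W3) for $Z=D$, and let $a\in B_*(D)$. By ($BM_1$) and ($BM_2$), the class $I^*I_*\pr^*a$ restricts to $i^*i_*a$ over $0$ and to $c_1(\Oc(D)|_D)a$ over $\infty$. Now use (1).
\end{proof}

\begin{lem}\label{Refined}
Let $i:S'\to S$ be a regular embedding. For morphisms $T\to S$, with $T'=S'\times_ST$, there are homomorphisms $i^!:B_*(T)\to B_*(T')$ that commute with proper pushforwards in $T$. If $T'\to T$ is a regular embedding of the same codimension as $i$, then $i^!$ is the l.c.i.\ pullback along it.
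\end{lem}

\begin{proof}
Form $W^\circ$ for $T'\subset T$, and let $j:C\to W^\circ$ be the fibre over $\infty$. Its normal bundle is trivial, so $j^*j_*=0$. By localization, $j^*$ induces a map $B_*(T)\cong B_*(T\times\A^1)\to B_*(C)$. The cone $C$ is closed in the pullback $N$ of the normal bundle of $i$ to $T'$. We define $i^!$ by composing further with the pushforward to $N$ and the pullback along the zero section. Compatibility with pushforwards follows from (W4) and ($BM_2$).

In the situation of the last claim, $C=N$. Extend $\pr^*a\in B_*(T\times\A^1)$ to $W^\circ$ and pull it back to $T'\times\Pb^1$. The result restricts to $i^!a$ over $\infty$ and to the l.c.i.\ pullback of $a$ over $0$, so Lemma \ref{Chern}(1) applies.
\end{proof}

\subsection{Linear schemes}

\begin{defn}[{\cite[Section 2.3]{Ann}}]
The \emph{$G$-linear schemes} form the smallest class such that:
\begin{enumerate}
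\item every representation of $G$ is $G$-linear;
\item if $Z\subset X$ is closed and both are $G$-linear, then so is $X-Z$;
\item a scheme with a finite closed filtration whose strata are $G$-linear is $G$-linear.
\end{enumerate}
\end{defn}

A toric variety is $G$-linear for any action of $G$ through its torus. For trivial $G$ and algebraically closed $k$, every scheme on which a connected solvable linear group acts with finitely many orbits is linear \cite{Tot1}. This includes spherical varieties.

\section{Localization implies descent}\label{DescentSec}

The goal of this section is the following theorem.

\begin{thm}\label{Descent}
Let $B_*$ be a theory that satisfies localization.
\begin{enumerate}
\item Let $X'\to X$ be proper and an isomorphism over the complement of a closed subscheme $Z$, and let $E=X'\times_XZ$. Then the sequence
\[
B_*(E)\to B_*(Z)\oplus B_*(X')\to B_*(X)\to0
\]
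of pushforwards, with a sign on one component of the first map, is exact.
\item $B_*$ satisfies descent.
\end{enumerate}
\end{thm}

Write $K(X,Z)$ for the kernel of $B_*(Z)\to B_*(X)$. By the localization sequences for $Z\subset X$ and $E\subset X'$, statement (1) is equivalent to the surjectivity of $K(X',E)\to K(X,Z)$.

\subsection{Blow-ups}

We need a substitute for the formal group law that is valid on every scheme. For a line bundle $L$ on $X$, let $p:\Pb(L\oplus\Oc)\to X$ be its projective completion, and put $\theta_L=p_*p^*$. This operator commutes with proper pushforwards, and $\theta_L=\theta_{L^{-1}}$.

\begin{lem}\label{Inverse}
We have $c_1(L)+c_1(L^{-1})=\theta_L\,c_1(L^{-1})\,c_1(L)$. Consequently, if $e:E\to X$ is an effective Cartier divisor with normal bundle $N$, then
\begin{equation}\label{MinusE}
c_1(\Oc(-E))a=e_*\big(-e^*a+\theta_N\,c_1(N^{-1})e^*a\big)\qquad(a\in B_*(X)).
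\end{equation}
\end{lem}

\begin{proof}
Put $x=c_1(L)$ and $y=c_1(L^{-1})$. The map $p$ has disjoint sections $s_0$ and $s_\infty$ with normal bundles $L$ and $L^{-1}$. The classes $p^*xa$ and $s_{0*}a$ have the same pullback along $s_0$, so by ($EH$) they agree on the complement $L$ of $s_\infty$. By localization,
\[
p^*xa=s_{0*}a+s_{\infty*}b
\]
for some $b$. Applying $s_\infty^*$ gives $xa=yb$. Applying $c_1(p^*L^{-1})$ instead therefore gives $p^*yxa=s_{0*}ya+s_{\infty*}xa$. Now push forward along $p$. Formula \eqref{MinusE} follows by taking $L=\Oc(E)$ and substituting $x=e_*e^*$.
\end{proof}

\begin{prop}\label{Blowup}
Let $\wtil X=\Bl_ZX$, with exceptional divisor $E$. Then $K(\wtil X,E)\to K(X,Z)$ is surjective.
\end{prop}

\begin{proof}
We use the notation of Section \ref{Deformation}. Let $i_P$, $i_{\wtil X}$ and $i_E$ be the embeddings into $W$, and let $e_P:E\to P$, $e_{\wtil X}:E\to\wtil X$ and $q:P\to Z$ be the natural maps. The bundle $\Oc(P+\wtil X)$ is trivial on $W_\infty$. Hence
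\[
\Oc(P)|_P=\Oc_P(-E),\qquad \Oc(\wtil X)|_{\wtil X}=\Oc_{\wtil X}(-E).
\]
Moreover, if $N$ is the normal bundle of $E$ in $P$, then its normal bundle in $\wtil X$ is $N^{-1}$. Put $\theta=\theta_N=\theta_{N^{-1}}$.

Let $Q$ be the pushout of $B_*(Z)\leftarrow B_*(E)\to B_*(\wtil X)$. We write $\langle c\rangle$ for the image in $Q$ of a class $c$ on $Z$, $E$ or $\wtil X$. Define
\[
\phi:B_*(W)\to Q,\qquad
\phi(w)=\langle q_*i_P^*w\rangle+\langle i_{\wtil X}^*w\rangle-\langle\theta\,i_E^*w\rangle .
\]

We claim that $\phi$ kills the classes that come from $P$ or from $\wtil X$. Let $w=i_{P*}a$ and $c=e_P^*a$. By Lemma \ref{Chern}, \eqref{MinusE} and ($BM_2$),
\[
i_P^*w=e_{P*}\big(-c+\theta c_1(N^{-1})c\big),\qquad
i_{\wtil X}^*w=e_{\wtil X*}c,\qquad
i_E^*w=c_1(N^{-1})c .
\]
So the terms of $\phi(w)$ cancel. Similarly, for $w=i_{\wtil X*}a$ and $c=e_{\wtil X}^*a$,
\[
i_P^*w=e_{P*}c,\qquad
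i_{\wtil X}^*w=e_{\wtil X*}\big(-c+\theta c_1(N)c\big),\qquad
i_E^*w=c_1(N)c ,
\]
and again $\phi(w)=0$. By localization, applied twice, $\phi$ therefore kills every class that vanishes on $W-W_\infty=X\times\A^1$.

Now let $z\in K(X,Z)$, and let $w$ be the pushforward of $\pr^*z$ along $Z\times\Pb^1\to W$. It vanishes on $X\times\A^1$, so $\phi(w)=0$. On the other hand, $Z\times\Pb^1$ misses $\wtil X$ and meets $P$ in the Cartier divisor $Z\times\infty$, so ($BM_2$) gives $\phi(w)=\langle z\rangle$. Thus $\langle z\rangle=0$, which means that $z$ is the image of an element of $K(\wtil X,E)$.
\end{proof}

Taking $Z=X_\red$, we have $\wtil X=\emptyset$. Hence $B_*(X_\red)\to B_*(X)$ is injective, and by localization it is an isomorphism. We may therefore ignore nilpotents from now on.

\subsection{Envelopes}

For trivial $G$ the next lemma is due to Raynaud and Gruson \cite[I.5.7.11]{RG}. We deduce the equivariant version from theirs.

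\begin{lem}\label{Flatten}
Let $\Gamma\to T$ be an isomorphism over an open subset $U\subset T$. There is a closed subscheme $D\subset T$ with support $T-U$ such that the schematic closure $\Gamma'$ of $U$ in $\Gamma\times_T\Bl_DT$ maps to $\Bl_DT$ by an open embedding. If $\Gamma\to T$ is proper, then $\Gamma'=\Bl_DT$.
\end{lem}

\begin{proof}
Call a possibly non-invariant ideal $J$ \emph{adapted} if its zero set is $T-U$ and the conclusion holds for $\Bl_JT$. The conclusion is local on the blow-up. It is also inherited by any $O\to\Bl_JT$ that is an isomorphism over $U$ and in which $U$ is schematically dense. Indeed, the preimage of $\Gamma'$ is then open in $O$, is closed in $\Gamma\times_TO$, and contains $U$ as a schematically dense subset.

The theorem of Raynaud and Gruson gives an ideal, trivial on $U$, for which the conclusion holds. Its product with the ideal of $T-U$ is adapted. If $J_1$ and $J_2$ are adapted, then so is $J_1+J_2$. For $\Bl_{J_1+J_2}T$ is covered by the two open sets on which $J_1$, respectively $J_2$, generates the invertible ideal $(J_1+J_2)\Oc$, and these map to $\Bl_{J_1}T$ and $\Bl_{J_2}T$. Since $T$ is Noetherian, there is a largest adapted ideal.

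Apply this over a separable closure $k_s$. The largest adapted ideal is stable under the Galois group, so it descends to an adapted ideal over $k$. It is also stable under $G(k_s)$, which is schematically dense in the smooth group $G_{k_s}$. Hence it is invariant. Finally, a proper open embedding with dense image is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Descent}]
(1) By Lemma \ref{Flatten}, the blow-up of $X$ in some subscheme with the same support as $Z$ maps to $X'$ over $X$. The surjection of Proposition \ref{Blowup} then factors through $K(X',E)$.

(2) Let $\wtil X\to X$ be an envelope. For $T\to X$ put $\wtil T=\wtil X\times_XT$, and let
\[
C(T)=\coker\big(B_*(\wtil T\times_T\wtil T)\xrightarrow{\pr_{1*}-\pr_{2*}}B_*(\wtil T)\big),\qquad \epsilon_T:C(T)\to B_*(T).
\]
Being a cokernel, $C$ inherits the localization sequence. If $\pi:\wtil T\to T$ has a section $\sigma$, then $\epsilon_T$ is bijective. Indeed, pushing forward along $(\id,\sigma\pi)$ shows that $a=\sigma_*\pi_*a$ in $C(T)$.

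We prove that $\epsilon_X$ is bijective by induction on the length of the filtration, assuming $X$ reduced. Let $U$ be the open stratum and $Z$ its complement. Let $X'\subset\wtil X$ be the closure of a section over $U$, and let $E=X'\times_XZ$. Then $\epsilon_U$, $\epsilon_{X'}$ and $\epsilon_E$ are bijective because there are sections, and $\epsilon_Z$ is bijective by induction. By localization $\epsilon_X$ is surjective, and any $c\in\ker\epsilon_X$ comes from an element of $K(X,Z)\subset B_*(Z)=C(Z)$. By (1), this element comes from $K(X',E)\subset C(E)$. But $C(E)\to C(X)$ factors through $C(X')=B_*(X')$, so $c=0$.
\end{proof}

\section{K\"unneth formula for linear schemes}\label{KunnethSec}

We now prove the main theorem.

\begin{thm}\label{Kunneth}
Let $B_*$ be a theory that satisfies localization, and let $X$ be $G$-linear. Then
\[
B_*(X)\otimes_{B^*}B_*(Y)\to B_*(X\times Y)
\]
is an isomorphism for every scheme $Y$.
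\end{thm}

Fix $Y$, and put
\[
A(X)=B_*(X)\otimes_{B^*}B_*(Y),\qquad A'(X)=B_*(X\times Y).
\]
Both have proper pushforwards and open restrictions, and both are additive. Both satisfy localization and the two parts of Theorem \ref{Descent}; for $A$ this is the right exactness of the tensor product. Let $F=\Hom(A(-),\Q/\Z)$ and $F'=\Hom(A'(-),\Q/\Z)$. The plan is to regard these as sheaves, and to let their first cohomology play the role of Totaro's higher Chow group.

\subsection{Sheaves with compact support}

Let $\Pc$ be the category of projective schemes. Call a finite family $\{T_i\to T\}$ in $\Pc$ a cover if $\coprod T_i\to T$ is an envelope. By additivity and descent, $F$ and $F'$ are sheaves on $\Pc$. Say that $T$ is \emph{$G$-integral} if it is reduced and nonempty, and all its nonempty open subsets are dense. By Noetherian induction, every object of $\Pc$ is covered by $G$-integral ones.

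The following is an elementary analogue of the sheaves of relative cycles of Suslin and Voevodsky \cite{SV}. For any scheme $X$ and $T\in\Pc$, let $X^+(T)$ be the set of pairs $(T_0,g)$ with $T_0\subset T$ open and $g:T_0\to X$ proper. This is a presheaf, pointed by the pair with $T_0=\emptyset$. Let $\Z^c(X)$ be the sheaf associated to the free Abelian group on $X^+$ modulo the base point.

Composition makes $\Z^c$ covariant for proper morphisms. For $U\subset X$ open, restricting $g$ to $g^{-1}U$ gives a map $\Z^c(X)\to\Z^c(U)$. If $X$ is projective and $T$ is $G$-integral, then $T_0$ is empty or equal to $T$. So for projective $X$, the sheaf $\Z^c(X)$ is the free Abelian sheaf on $X$.

\begin{lem}\label{SheafLoc}
For $Z\subset X$ closed with complement $U$, the sequence
\[
0\to\Z^c(Z)\to\Z^c(X)\to\Z^c(U)\to0
\]
is exact.
\end{lem}

\begin{proof}
Let $T$ be $G$-integral, and let $(T_0,g)\in X^+(T)$. If $g^{-1}U$ is empty, the pair lies in the subset $Z^+(T)$. Otherwise the graph of $g$, which is closed in $T\times X$, is the closure of its part over $U$. The pair is then determined by its image in $U^+(T)$. This proves exactness on the left and in the middle.

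Now let $T\in\Pc$ and $(T_0,g)\in U^+(T)$. Let $\Gamma\subset T\times X$ be the schematic closure of the graph of $g$. That graph is closed both in $T_0\times X$ and in $T\times U$. Hence $\Gamma\to T$ is an isomorphism over $T_0$, and the preimage of $U$ under the proper map $\Gamma\to X$ is $T_0$.

Lemma \ref{Flatten} gives a subscheme $D$ with support $T-T_0$, and an open subset $\Gamma'\subset\Bl_DT$ that is proper over $\Gamma$. The blow-up is projective. The map $\Gamma'\to X$ is an element of $X^+(\Bl_DT)$ that lifts the pullback of $(T_0,g)$. The pullback of $(T_0,g)$ to $D$ is the base point. As $\{\Bl_DT,D\}$ covers $T$, the last map is an epimorphism.
\end{proof}

A pair $(T_0,g)\in X^+(T)$ induces $A(T)\to A(T_0)\to A(X)$. This defines a map
\begin{equation}\label{Yoneda}
F(X)\to\Hom(\Z^c(X),F),
\end{equation}
which by ($BM_2$) is natural for proper morphisms and open embeddings. Call a scheme \emph{stratifiable} if it has a finite closed filtration whose reduced strata are quasi-projective. By induction on their definition, $G$-linear schemes are stratifiable.

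\begin{lem}\label{HZero}
If $X$ is stratifiable, then \eqref{Yoneda} is an isomorphism. The same holds for $F'$.
\end{lem}

\begin{proof}
For projective $X$ this is the Yoneda lemma. For quasi-projective $X$ it follows by applying localization and Lemma \ref{SheafLoc} to a projective closure and its boundary.

In general we induct on the length of the filtration. Neither side sees nilpotents, so let $X$ be reduced. Let $U$ be the open stratum, $Z$ its complement, and $\overline U$ a projective closure of $U$. Let $\Gamma$ be the closure of $U$ in $\overline U\times X$. Both projections of $\Gamma$ are isomorphisms over $U$, and the second is proper. Applying Lemma \ref{Flatten} to the first, we get a quasi-projective $X'$ and a proper map $X'\to X$ that is an isomorphism over $U$. With $E=X'\times_XZ$, Lemma \ref{SheafLoc} shows that
\[
\Z^c(E)\to\Z^c(Z)\oplus\Z^c(X')\to\Z^c(X)\to0
\]
is exact. The claim is known for $E$, $Z$ and $X'$, so it follows for $X$ from Theorem \ref{Descent}(1).
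\end{proof}

\subsection{A vanishing result}

Put $H^i(X,F)=\Ext^i(\Z^c(X),F)$, and similarly for $F'$. For $Z\subset X$ closed with complement $U$, Lemma \ref{SheafLoc} gives a long exact sequence
\begin{equation}\label{LES}
\begin{split}
0\to H^0(U,F)&\to H^0(X,F)\to H^0(Z,F)\\
&\to H^1(U,F)\to H^1(X,F)\to H^1(Z,F),
\end{split}
\end{equation}
which is natural in the sheaf.

\begin{lem}\label{Vanishing}
If $S$ is smooth and projective, then $H^1(S,F')=0$.
\end{lem}

\begin{proof}
This group is the first sheaf cohomology of $S$, which equals the first \v Cech cohomology. It suffices to show that for an envelope $\pi:S'\to S$ in $\Pc$, applying $A'$ to the augmented \v Cech nerve gives an exact complex.

By descent there is $e\in B_*(S')$ with $\pi_*e=1_S$, where $1_S$ is the pullback of the unit of $B^*$. Let $\Delta$ be the diagonal of $S$. For $T\to S$, use Lemma \ref{Refined} and the map $S'\times T\times Y\to S\times S$ to define
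\[
h:A'(T)\to A'(S'\times_ST),\qquad h(a)=\Delta^!(e\times a).
\]
These maps commute with proper pushforwards in $T$. The pushforward of $h(a)$ to $A'(T)$ is $\Delta^!(1_S\times a)$. Here $1_S\times a$ is the pullback of $a$ along the projection $S\times T\times Y\to T\times Y$, and $\Delta^!$ is the l.c.i.\ pullback along a section of that projection. So this pushforward equals $a$.

For the face maps $d_i$ of the nerve we thus have $d_0h=\id$ and $d_{i+1}h=hd_i$. Hence $h$ is a contracting homotopy.
\end{proof}

\subsection{Proof of Theorem \ref{Kunneth}}

The K\"unneth map $A\to A'$ induces maps
\[
\kappa^i_X:H^i(X,F')\to H^i(X,F).
\]
Call $X$ \emph{good} if $\kappa_X^0$ is bijective and $\kappa^1_X$ is injective. By Lemma \ref{HZero}, a stratifiable $X$ has $\kappa^0_X$ bijective exactly when \eqref{Kmap} is bijective. So it suffices to show that $G$-linear schemes are good. Let $Z\subset X$ be closed with complement $U$, and compare the sequences \eqref{LES} for $F'$ and $F$.

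\emph{If $Z$ and $U$ are good, so is $X$.} The five lemma shows that $\kappa^0_X$ is bijective. The four lemma shows that $\kappa_X^1$ is injective, because $\kappa^0_Z$ is surjective and $\kappa^1_U$ and $\kappa^1_Z$ are injective.

\emph{If $X$ and $Z$ are good, so is $U$.} The map $\kappa^0_U$ is bijective because $\kappa^0_X$ is bijective and $\kappa^0_Z$ is injective. The four lemma shows that $\kappa^1_U$ is injective, because $\kappa^0_X$ is surjective and $\kappa^0_Z$ and $\kappa_X^1$ are injective.

Finally, let $V$ be a representation. By ($PB$) and ($BM_3$), the map \eqref{Kmap} is bijective for $\Pb(V)$. By Lemma \ref{Vanishing}, $\Pb(V)$ is therefore good. Hence $V=\Pb(V\oplus k)-\Pb(V)$ is good, and so are all $G$-linear schemes. \qed

\begin{rem}\label{Needed}
Over $\mathbb C$, the groups $B_n(X)=H^{\mathrm{BM}}_{2n}(X(\mathbb C),\Q)$ satisfy all the axioms except localization. Here $B_*(\mathbb G_m)$ has dimension one and $B_*(\mathbb G_m\times\mathbb G_m)$ has dimension two. So without localization the K\"unneth formula fails already for $\mathbb G_m$.
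\end{rem}

\section{Schemes that satisfy the K\"unneth formula in every theory}\label{CriterionSec}

In this section $G$ is trivial, and $k$ has characteristic zero except in Section \ref{CounterSec}. Then $\Omega_*$ is a theory with localization \cite{LM,GK2}, and its coefficient ring is the Lazard ring $\Laz$. We call $X$ \emph{mixed Tate} if its motive with compact support $M^c(X)$ lies in the thick subcategory of Voevodsky's $DM_{gm}(k;\Z)$ generated by the objects $\Z(n)$. This class contains the linear schemes in the wider sense of Jannsen \cite{Jan}, where any two of $X$, $Z$, $X-Z$ being linear makes the third linear. See \cite{Tot2} for its relation to K\"unneth formulas for Chow groups.

\begin{thm}\label{Criterion}
Let $X$ be a scheme over a field of characteristic zero.
\begin{enumerate}
\item There is a smooth projective scheme $S_X$ such that the following are equivalent:
\begin{enumerate}
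\item $X$ satisfies the K\"unneth formula in every theory with localization;
\item $X$ satisfies the K\"unneth formula in $\Omega_*$;
\item $\Omega_*(X)\otimes_\Laz\Omega_*(S_X)\to\Omega_*(X\times S_X)$ is an isomorphism.
\end{enumerate}
\item These conditions hold if $X$ is mixed Tate.
\item The map \eqref{Kmap} is surjective for all $Y$ and all theories with localization if and only if it is surjective for all $Y$ and $B_*=\ch_*$.
\end{enumerate}
\end{thm}

\subsection{Review of cobordism motives}

Let $\Mc$ be the category of cobordism motives. It is the idempotent completion of the additive category generated by objects $S(n)$, for $S$ connected, smooth and projective, with
\[
\Hom(S(m),S'(n))=\Omega_{\dim S+m-n}(S\times S').
\]
Composition is that of correspondences, and graphs make $S\mapsto S(0)$ covariant. We write $\one=pt(0)$ and $\Hom_*(M,N)=\bigoplus_m\Hom(M(m),N)$. A \emph{Tate motive} is a finite sum of objects $\one(n)$.

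Since $\Omega_*\otimes_\Laz\Z=\ch_*$ \cite[Theorem 1.2.19]{LM}, there is a full functor $M\mapsto\overline M$ to Chow motives. An endomorphism killed by it is nilpotent, as observed by Vishik and Yagita \cite{VY}. Indeed, its $n$th power lies in $\Laz_{\geq n}\cdot\Omega_*$ and has fixed degree, while $\Omega_*$ vanishes in negative degrees.

On smooth quasi-projective schemes, $B_*$ is an oriented cohomology theory, so it receives a morphism from $\Omega_*$ \cite[Proposition 5.2.1, Theorem 1.2.6]{LM}. Through this morphism a correspondence $\gamma$ from $S$ to $S'$ acts by
\[
B_*(S\times Y)\to B_*(S'\times Y),\qquad a\mapsto\pr_*\delta^*(\gamma\times a),
\]
where $\delta:S\times S'\times Y\to S\times S'\times S\times Y$ is the regular embedding given by the diagonal of $S$. The usual verification \cite[Section 16.1]{Ful} uses only ($BM_1$)--($BM_3$), applied to products of $Y$ with transverse squares of smooth schemes. It shows that $S\mapsto B_*(S\times Y)$ extends to an additive functor $\Phi_Y$ on $\Mc$, and that graphs act by pushforward. The exterior product gives a natural transformation
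\begin{equation}\label{MotKun}
\Phi_{pt}(M)\otimes_{B^*}B_*(Y)\to\Phi_Y(M),
\end{equation}
which is an isomorphism for Tate motives.

Next we recall the weight complex of Gillet and Soul\'e \cite[Section 2.1]{GS}. Choose a compactification $X\subset X^c$ with boundary $Z$. Choose compatible hyperenvelopes $Z_\bullet\to Z$ and $X_\bullet\to X^c$ by smooth projective schemes. The cone of $Z_\bullet\to X_\bullet$ is a complex $C$ in $\Mc$ with $C_n=X_n\oplus Z_{n-1}$ for $n\geq0$, and $\overline C$ is their weight complex with the arrows reversed. We write $d$ for the differential $C_1\to C_0$, and put
\[
S_X=X_0\sqcup X_1\sqcup Z_0 .
\]
The maps $X_0\to X^c$, $X_1\to X_0\times_{X^c}X_0$ and $Z_0\to Z$ are envelopes. So Theorem \ref{Descent} and localization give, for every $B_*$ and $Y$,
\begin{equation}\label{Presentation}
B_*(X\times Y)=\coker\,\Phi_Y(d),
\end{equation}
compatibly with exterior products.

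Finally, Bondarko \cite[Section 6]{Bon} constructs an exact functor from $DM_{gm}(k;\Z)$ to the bounded homotopy category of Chow motives. It sends $\Z(n)[2n]$ to $\overline{\one(n)}$, and $M^c(X)$ to a complex homotopy equivalent to $\overline C$. Say that a complex in $\Mc$ is \emph{of Tate type} if its reduction to Chow motives is a homotopy retract of a bounded complex of Tate motives. This property is stable under shifts, cones and homotopy equivalences. By Bondarko's theorem, $C$ is of Tate type when $X$ is mixed Tate.

\subsection{Proof of Theorem \ref{Criterion}}

\begin{lem}\label{Lift}
Let $D$ be a complex in $\Mc$ in degrees $\geq0$, with last differential $\partial:D_1\to D_0$. Suppose that $\id_{\overline D_0}=\overline g\overline f+\overline\partial\,\overline h$, where $\overline g\overline f$ is a composition $\overline D_0\to\overline T\to\overline D_0$ through a Tate motive $T$. Then there is $g:T\to D_0$ such that $(g,\partial):T\oplus D_1\to D_0$ is a split epimorphism. The hypothesis holds if $D$ is of Tate type.
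\end{lem}

\begin{proof}
Choose lifts $f,g,h$. Then $gf+\partial h$ differs from the identity by a nilpotent, so it is invertible. For the last claim, take the degree zero part of a homotopy retraction.
\end{proof}

Suppose that $T$ is a Tate motive and $(g,d):T\oplus C_1\to C_0$ is a split epimorphism. Let $K$ be its kernel and $u:K\to T$ the projection. Since $0\to K\to T\oplus C_1\to C_0\to0$ is split exact, $g$ induces an isomorphism
\begin{equation}\label{Swap}
\coker\,\Phi(u)\cong\coker\,\Phi(d)
\end{equation}
for every additive functor $\Phi$ to Abelian groups.

\begin{lem}\label{TatePres}
In this situation, suppose that $u=uab$ for morphisms $K\xrightarrow{b}T'\xrightarrow{a}K$ with $T'$ a Tate motive. Then $X$ satisfies the K\"unneth formula in every theory with localization.
\end{lem}

\begin{proof}
The maps $\Phi_Y(u)$ and $\Phi_Y(ua)$ have the same image. By \eqref{Presentation} and \eqref{Swap}, $B_*(X\times Y)$ is the cokernel of $\Phi_Y(T')\to\Phi_Y(T)$. Now use that \eqref{MotKun} is bijective for $T'$ and $T$, and that the tensor product is right exact.
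\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
(1) Only (c)$\Rightarrow$(a) needs proof. For $M\in\Mc$, let $H(M)$ be the cokernel of $\Hom_*(M,C_1)\to\Hom_*(M,C_0)$. Composition gives a natural map
\[
\mu_M:H(\one)\otimes_\Laz\Hom_*(M,\one)\to H(M).
\]
If $M$ is a smooth projective scheme $S$, then by \eqref{Presentation} this is the K\"unneth map for $\Omega_*(X\times S)$. So (c) implies that $\mu_M$ is bijective for $M=C_0$ and $M=C_1$. It is also bijective for Tate motives, and bijectivity passes to sums and summands.

Surjectivity of $\mu_{C_0}$, applied to the class of the identity, gives $\id_{C_0}=gf+dh$ with $gf$ passing through a Tate motive $T$. Thus $(g,d)$ is a split epimorphism. Its kernel $K$ is a summand of $T\oplus C_1$, so $\mu_K$ is injective.

As $T$ is a Tate motive, $\Hom_*(\one,T)\otimes_\Laz\Hom_*(K,\one)=\Hom_*(K,T)$. By \eqref{Swap}, $\mu_K$ is therefore the natural map
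\[
\frac{\Hom_*(K,T)}{u\circ\Hom_*(\one,K)\circ\Hom_*(K,\one)}\longrightarrow\frac{\Hom_*(K,T)}{u\circ\Hom_*(K,K)} .
\]
The class of $u$ vanishes on the right, hence also on the left. This is the hypothesis of Lemma \ref{TatePres}.

(2) The complex $C$ is of Tate type, so Lemma \ref{Lift} gives $g$, $K$ and $u$ as above. The cone of $g:T\to C$ is also of Tate type. It is the sum of a contractible complex and a shift of
\[
\cdots\to C_3\to C_2\xrightarrow{\,c\,}K,
\]
where $uc=0$. Applying Lemma \ref{Lift} to this complex gives $\id_K=ab+ch$, with $ab$ passing through a Tate motive. Hence $u=uab$, and Lemma \ref{TatePres} applies.

(3) Suppose that the K\"unneth map for $\ch_*(X\times X_0)$ is surjective. Arguing as in (1) with Chow motives, we find that $C$ satisfies the hypothesis of Lemma \ref{Lift}. So for every theory, $\Phi_Y(T)\to B_*(X\times Y)$ is surjective, and $\Phi_Y(T)$ is generated by exterior products. The converse is trivial.
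\end{proof}

\subsection{Chow groups do not detect injectivity}\label{CounterSec}

In view of Theorem \ref{Criterion}(3), one might hope to replace $\Omega_*$ by $\ch_*$ in Theorem \ref{Criterion}(1). We show that this is impossible. Recall that $G_0(-)[\beta,\beta^{-1}]$, where $G_0$ is the Grothendieck group of coherent sheaves, is a theory with localization.

\begin{thm}\label{Counterexample}
Over any field there is a smooth rational variety $X$ that satisfies the K\"unneth formula in $\ch_*$ but not in $G_0(-)[\beta,\beta^{-1}]$. In characteristic zero it does not satisfy the K\"unneth formula in $\Omega_*$ either.
\end{thm}

\begin{proof}
Choose an elliptic curve $(E,o)$ with a line bundle $L$ of order two. For example, take $y^2=x^3-x$, or $y^2+xy=x^3+1$ in characteristic two. Put $M=\Oc_E(3o)$ and $Z=E\times\Pb^2$. The rank two bundle
\[
V=(M\otimes L)\boxtimes(\Oc\oplus\Oc(2))
\]
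on $Z$ is globally generated. So it is the pullback of the universal quotient bundle $\mathcal Q$ along a map to a Grassmannian $\mathrm{Gr}$. Together with the embedding of $E$ given by $M$, this defines a closed embedding
\[
i:Z\to P=\mathrm{Gr}\times\Pb^2\times\Pb^2 .
\]
Let $X=P-Z$. The variety $P$ is cellular, so Theorem \ref{Kunneth} applies to it. By localization, \eqref{Kmap} is therefore bijective for $X\times Y$ if and only if
\begin{equation}\label{SameImage}
B_*(Z\times Y)\text{ and }B_*(Z)\otimes_{B^*}B_*(Y)\text{ have the same image in }B_*(P\times Y).
\end{equation}

\emph{Chow groups.} Let $R\subset\ch^*(Z)$ be the subring generated by $o$ and the hyperplane class $h$. The intersection pairing on $R$ is unimodular. Let $\{r_j\}$ and $\{r_j^\vee\}$ be dual bases. Since $2c_1(L)=0$, we have
\[
c_1(V)=6o+2h,\qquad c_2(V)=6oh .
\]
The ring $\ch^*(P)$ is generated by the Chern classes of $\mathcal Q$ and the two hyperplane classes, so $i^*\ch^*(P)\subset R$.

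Given $z\in\ch_*(Z\times Y)$, put $z'=\sum_jr_j^\vee\times\pr_{Y*}(r_j\cap z)$. Then $\pr_{Y*}(r\cap(z-z'))=0$ for all $r\in R$. Let $w$ be the image of $z-z'$ in $\ch_*(P\times Y)=\ch_*(P)\otimes\ch_*(Y)$. By the projection formula, $\pr_{Y*}(c\cap w)=0$ for all $c\in\ch^*(P)$. The pairing on $\ch^*(P)$ is unimodular, so $w=0$. This proves \eqref{SameImage} for all $Y$.

\emph{$K$-theory.} Let $\lambda=[\mathcal Q]-[\Oc(1,0)]-[\Oc(1,2)]\in K_0(P)$, where the twists refer to the two planes. With $t=[\Oc_{\Pb^2}(1)]$,
\[
i^*\lambda=([M\otimes L]-[M])(1+t^2).
\]
The first factor has order two in $K_0(E)=\Z\oplus\mathrm{Pic}(E)$, and $1,t,t^2$ is a basis of $K_0(Z)$ over $K_0(E)$. So $i^*\lambda$ has order exactly two. In particular $\chi(Z,i^*\lambda\cdot z)=0$ for all $z\in G_0(Z)$.

Take $Y=Z$ and consider
\[
G_0(P\times Z)\to G_0(Z),\qquad w\mapsto\pr_{Z*}(\pr_P^*\lambda\cdot w).
\]
By what we have just seen, this map kills the image of $G_0(Z)\otimes G_0(Z)$. But it sends the image of the class of the diagonal of $Z$ to $i^*\lambda\neq0$. So \eqref{SameImage} fails.

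The statement about $\Omega_*$ now follows from Theorem \ref{Criterion}(1).
\end{proof}

\section{Universal coefficient theorem}\label{UCTSec}

Suppose that $B_*$ has refined l.c.i.\ pullbacks in the sense of \cite{GK3}, so that the operational cohomology $\mathrm{op}B^*$ is defined. By \cite[Section 4.2]{Ann}, if $X$ is complete and satisfies the K\"unneth formula in $B_*$, then the Kronecker map
\[
\mathrm{op}B^*(X)\to\Hom_{B^*}(B_*(X),B^*),\qquad c\mapsto\big(a\mapsto(X\to pt)_*c(a)\big),
\]
is an isomorphism. The proof, which goes back to \cite{FMSS}, is formal and does not depend on $k$ or $G$. Combining this with Theorems \ref{Kunneth} and \ref{Criterion} gives the following.

\begin{cor}
Let $B_*$ be a theory with localization and refined l.c.i.\ pullbacks, and let $X$ be complete. Suppose either that $X$ is $G$-linear, or that $k$ has characteristic zero, $G$ is trivial and $X$ is mixed Tate. Then
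\[
\mathrm{op}B^*(X)\cong\Hom_{B^*}(B_*(X),B^*).
\]
\end{cor}

\end{document}
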